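# A short proof that the Lawrence–Krammer representation is faithful

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Bigelow's theorem that the braid group acts faithfully on the twisted second homology of the space of pairs of points in a punctured disc. We neither compute this homology nor put curves in minimal position. Instead we test it against products of two lassos, one reaching its puncture from below and the other from above. Each generator acts on these products by the Burau rule, except on one product, which acquires a factor of $t$. A short induction due to Hée then finishes the proof.

## 1. Introduction

### The theorem

Let $D\subset\mathbb C$ be the closed disc with diameter $[0,n+1]$, and let $P=\{1,\dots,n\}$. The braid group $B_n$ is the group of homeomorphisms of $(D,P)$ that fix $\partial D$ pointwise, up to isotopy. Since $B_1$ is trivial, we assume $n\ge2$. Braids compose from right to left, and paths from left to right.

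Let $C$ be the space of unordered pairs of distinct points of $D\setminus P$. Its base point is $\{d_1,d_2\}$, where $d_1=0$ and $d_2=n+1$. For a loop $\gamma$ in $C$ put $\phi(\gamma)=q^at^b$. Here $a$ is the total winding number of the two points around the punctures, and $b$ is the number of counterclockwise half-turns they make around each other.

Let $\tilde C$ be the cover defined by $\ker\phi$, and fix a lift $\tilde c$ of the base point. A lift of $\gamma$ that starts at $p$ ends at $\phi(\gamma)p$. Each braid lifts to a homeomorphism of $\tilde C$ that fixes $\tilde c$ and commutes with the deck transformations. The resulting action on $H_2(\tilde C)$, a module over $\Lambda=\mathbb Z[q^{\pm1},t^{\pm1}]$, is the *Lawrence–Krammer representation*.

**Theorem.** *For every $n$, the action of $B_n$ on $H_2(\tilde C)$ is faithful. In fact, the class $z$ of Lemma 2 below is fixed by no nontrivial braid.*

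### Previous proofs

The representation comes from work of Lawrence [L], and Krammer [K1] proved it faithful for $n=4$. There are two established routes to the general case.

*The topological route* is Bigelow's original proof [B1]; see [B3] for a variant. It shows that a pairing between "noodles" and "forks" detects geometric intersection. This takes arcs in minimal position, a formula for the signs of intersections, and a Jordan curve argument in a covering space. One then uses the bigon criterion to straighten a chain of arcs, and treats the full twist separately.

*The algebraic route* is due to Krammer [K2]. He found matrices that become nonnegative when $t=0$ and $0<q<1$, and deduced faithfulness using Garside theory. Hée [H] replaced the Garside theory by a short induction; see also the account in [C, §2.2]. Hée's is the simplest faithfulness argument I know of, but it starts from the matrices.

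To obtain the Theorem from Hée's argument, one models $C$ by a cell complex, computes $H_2(\tilde C)$ over a field, and computes the action on a basis ([B1, §4]; see also [PP] and [B2]). One then changes to Krammer's basis [K2, §3]. If one takes the matrices as the definition instead, one must verify the braid relations. Krammer leaves this to the reader as "straightforward though tedious"; a case analysis is given in [C, §2.1].

### What is new

The new ingredient is Lemma 1, which exhibits Krammer's positivity directly on certain relative homology classes. I have not found this description in the literature. Pairing these classes with one explicit cycle is then enough to prove the Theorem.

The proof therefore needs no cell structure, no computation of a homology group, no basis or change of basis, and no verification of braid relations. It also needs none of the steps listed above for the topological route. Section 5, which is not part of the proof, shows that Krammer's matrices and their braid relations follow as by-products.

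Three ideas are borrowed. Positivity at $t=0$ is Krammer's. The induction and cancellation in Section 4 are Hée's. The use of an intersection pairing and the formula for the cycles in Lemma 2 are Bigelow's. Everything we need from these sources is proved here.

### Standard facts used

From elementary braid theory [KT, Ch. 1] we use the following.

- $B_n$ is generated by the counterclockwise half twists $\sigma_k$, each supported near the segment $[k,k+1]$. They satisfy the braid relations, and they act on loops by Artin's formulas, recalled in (3) below.
- The full twist $\Theta=(\sigma_1\cdots\sigma_{n-1})^n$ is central.
- The two-strand braid group of a once-punctured disc embeds in $B_3$, by regarding the puncture as a strand.

We also use ordinary intersection numbers in the oriented $4$-manifold $\tilde C$. Its boundary lies over the pairs that have a point on $\partial D$. For $X\in H_2(\tilde C,\partial\tilde C)$ and $z\in H_2(\tilde C)$, put
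$$\langle X,z\rangle=\sum_{g=q^at^b}(X\cdot gz)\,g\ \in\Lambda .$$
The sum is finite because chains have compact support. The pairing is $\Lambda$-linear in $X$. It satisfies $\langle X,gz\rangle=g^{-1}\langle X,z\rangle$, and $\langle\beta X,\beta z\rangle=\langle X,z\rangle$ for every braid $\beta$.

## 2. Products of two lassos

Let $x$ and $y$ be disjoint loops in $D\setminus P$, based at $d_1$ and $d_2$ respectively. Lift the square $(r,s)\mapsto\{x(r),y(s)\}$ to $\tilde C$, sending $(0,0)$ to $\tilde c$. Its sides lie in $\partial\tilde C$, so it defines a class
$$x\times y\in H_2(\tilde C,\partial\tilde C).$$
This class is unchanged by based homotopies through disjoint pairs of loops, and $\beta(x\times y)=\beta x\times\beta y$. Cutting the square in two gives
$$(xx')\times y=x\times y+q^{|x|}\,(x'\times y),\qquad x\times(yy')=x\times y+q^{|y|}\,(x\times y'),\tag{1}$$
where $|\cdot|$ is the total winding number around $P$. No power of $t$ occurs, because a loop in $D$ cannot wind around a point of $\partial D$.

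We use two families of lassos.

- The loop $x_i$ runs from $d_1$ along the **lower** semicircle of $\partial D$ to the point below $i$. It goes straight up, circles $i$ counterclockwise at radius $1/10$, and returns the same way.
- The loop $y_j$ runs from $d_2$ along the **upper** semicircle to the point above $j$. It goes straight down, circles $j$ counterclockwise at radius $1/10$, and returns the same way.

For $i<j$ put $X_{ij}=x_i\times y_j$. Let $V$ be the span of the $X_{ij}$ over the subring $\mathbb Z[q^{\pm1},t]$ of $\Lambda$.

Let $L_m$ and $R_m$ be the parts of $D\setminus P$ to the left and right of the vertical line through $m+\frac12$. Their fundamental groups are generated by $x_1,\dots,x_m$ and by $y_{m+1},\dots,y_n$. So (1) shows that
$$x\times y\in V\quad\text{whenever }x\subset L_m\text{ and }y\subset R_m.\tag{2}$$

**Lemma 1.** (a) *If $(i,j)\neq(k,k+1)$, then*
$$\sigma_kX_{ij}=\begin{cases}
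X_{i+1,j}&\text{if }k=i,\\
X_{i,j-1}&\text{if }k=j-1,\\
(1-q)X_{ij}+qX_{i-1,j}&\text{if }k=i-1,\\
(1-q)X_{ij}+qX_{i,j+1}&\text{if }k=j,\\
X_{ij}&\text{otherwise.}
\end{cases}$$

(b) *In the remaining case, $\sigma_kX_{k,k+1}\in tV$.*

*Proof.* (a) Choose $m\ne k$ with $i\le m<j$. Then $\sigma_k$ preserves $L_m$ and $R_m$, so we may deform $\sigma_kx_i$ in $L_m$ and $\sigma_ky_j$ in $R_m$ independently. Artin's formulas for $\sigma_k$ are
$$x_k\mapsto x_{k+1},\quad x_{k+1}\mapsto x_{k+1}x_kx_{k+1}^{-1},\qquad y_{k+1}\mapsto y_k,\quad y_k\mapsto y_ky_{k+1}y_k^{-1},\tag{3}$$
with all other lassos fixed. (To check the conventions, note that the puncture $k$ passes below $k+1$, and that the loops $x_{k+1}x_k$ and $y_ky_{k+1}$ around both punctures are fixed.) Now expand by (1). For example,
$$(x_{k+1}x_kx_{k+1}^{-1})\times y_j=X_{k+1,j}+qX_{kj}-qX_{k+1,j}.$$

(b) Let $h_s$ be the isotopy of $D$ from the identity to $\sigma_k$ that rotates $[k,k+1]$ about its midpoint. The point $h_s(k)$ moves through the lower half-plane, and $h_s(k+1)$ through the upper one. So the lasso from below to $h_s(k)$ and the lasso from above to $h_s(k+1)$ stay disjoint and avoid $h_s(P)$. Applying $\sigma_kh_s^{-1}$ to them gives a homotopy through disjoint pairs in $D\setminus P$, and hence
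$$\sigma_kX_{k,k+1}=x_{k+1}\times y_k.$$

Now slide the base point of $x_{k+1}$ along the lower semicircle to $d_2$. At the same time, slide the base point of $y_k$ along the upper semicircle to $d_1$. Keep the vertical parts fixed, each joined to its base point along its own semicircle. The loops stay disjoint, and the sides of the square stay in $\partial\tilde C$.

At the end, $x_{k+1}$ has become a loop $y\subset R_k$ based at $d_2$, and $y_k$ has become a loop $x\subset L_k$ based at $d_1$. The corner of the square has traced a loop with $\phi=q^nt$. The two factors have been exchanged, which reverses orientation. Therefore
$$\sigma_kX_{k,k+1}=-q^nt\,(x\times y),\tag{4}$$
and this lies in $tV$ by (2). ∎

## 3. A test class

**Lemma 2.** *There is a class $z\in H_2(\tilde C)$ such that*
$$\langle X_{ij},z\rangle=\begin{cases}(1-q)^2(1-t)(1+qt)&\text{if }j=i+1,\\0&\text{otherwise.}\end{cases}$$

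*Proof.* Let $C_m\subset C$ consist of the pairs with both points within distance $3/4$ of the puncture $m$. The only lassos that come this close to $m$ are $x_m$ and $y_m$. So the squares defining the $X_{ij}$ miss the preimage of every $C_m$.

Fix $k<n$, and consider three loops in $C$ based at $\{k+\frac13,k+\frac23\}$. In each, the motion is counterclockwise along a round circle.

- In $\alpha$, the left point goes once around the centre $k$.
- In $\alpha'$, the right point goes once around the centre $k+1$.
- In $\tau$, the two points exchange places by a half-turn about their midpoint.

Thus $\phi(\alpha)=\phi(\alpha')=q$ and $\phi(\tau)=t$. Let $\tilde\alpha,\tilde\alpha',\tilde\tau$ be lifts with a common starting point. Running $\alpha$ and $\alpha'$ independently sweeps out a torus. It lifts to a square $T$ with
$$\partial T=(1-q)(\tilde\alpha-\tilde\alpha').$$

In $\pi_1(C_k)\subset B_3$ we have $\alpha=\sigma_1^2$ and $\tau=\sigma_2$. So $(\alpha\tau)^2=(\sigma_1\sigma_2)^3$ is central, and $\alpha\tau\alpha\tau=\tau\alpha\tau\alpha$. Lifting a homotopy between these two loops gives a $2$-chain $S$ lying over $C_k$, with
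$$\partial S=(1+qt)\big((\tilde\alpha+q\tilde\tau)-(\tilde\tau+t\tilde\alpha)\big)=(1+qt)\big((1-t)\tilde\alpha-(1-q)\tilde\tau\big).$$
Rotating the picture by $\pi$ gives a chain $S'$ over $C_{k+1}$, whose boundary is the same expression with $\tilde\alpha'$ in place of $\tilde\alpha$. Hence
$$z_k=(1-t)(1+qt)\,T-(1-q)(S-S')$$
is a cycle.

Only $T$ can contribute to $\langle X_{ij},z_k\rangle$, and it does so only when $(i,j)=(k,k+1)$. The lasso $x_k$ crosses the circle of radius $1/3$ about $k$ twice, in opposite directions, and goes once around $k$ in between. The same holds for $y_{k+1}$ and the circle about $k+1$. This gives four transverse intersections, with weights $1,-q,-q,q^2$ up to a common unit of $\Lambda$.

Inverting $q$ and $t$ changes $(1-t)(1+qt)$ only by a unit. So $\langle X_{k,k+1},z_k\rangle$ is a unit times $(1-q)^2(1-t)(1+qt)$. Rescale each $z_k$ to make this unit $1$, and put $z=z_1+\dots+z_{n-1}$. ∎

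## 4. Proof of the Theorem

A braid is *positive* if it is a product of generators $\sigma_k$, possibly empty. Its *length* is the number of factors, that is, its exponent sum.

By Lemma 1, a positive braid $w$ maps $V$ into $V$. By Lemma 2, $\langle wX_{ij},z\rangle$ then lies in $\mathbb Z[q^{\pm1},t]$. So we can define rational numbers
$$f_{ij}(w)=\langle wX_{ij},z\rangle\big|_{q=1/2,\ t=0},\qquad f_i=f_{i,i+1}.$$
Lemma 2 gives $f_{ij}(1)\ge0$. Lemma 1 expresses each $f_{ij}(w\sigma_k)$ as a nonnegative combination of the numbers $f_{i'j'}(w)$. So all these numbers are nonnegative. The two lemmas now give
$$f_i(1)=\tfrac14,\qquad f_i(w\sigma_i)=0,\tag{5}$$
$$f_i(w\sigma_k)\ge\tfrac12f_i(w)\quad\text{if }k\ne i,\tag{6}$$
$$f_i(w\sigma_i\sigma_k)=\tfrac12f_k(w)\quad\text{if }|k-i|=1.\tag{7}$$
For (7), use $\sigma_i\sigma_kX_{i,i+1}=(1-q)\,\sigma_iX_{i,i+1}+qX_{k,k+1}$.

**Lemma 3** (after Hée). *If $w$ is positive and $f_i(w)=0$, then $w=w'\sigma_i$ with $w'$ positive.*

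*Proof.* We use induction on the length, for all $i$ at once. By (5) we have $w\ne1$, so $w=u\sigma_k$ with $u$ positive. We may assume $k\neq i$. Then $f_i(u)=0$ by (6), so $u=v\sigma_i$ with $v$ positive.

If $|k-i|>1$, then $w=v\sigma_i\sigma_k=v\sigma_k\sigma_i$. If $|k-i|=1$, then $f_k(v)=0$ by (7). So $v=v'\sigma_k$ with $v'$ positive, and $w=v'\sigma_k\sigma_i\sigma_k=v'\sigma_i\sigma_k\sigma_i$. ∎

*Proof of the Theorem.* Suppose $\beta z=z$. Then
$$\langle\beta X,z\rangle=\langle X,z\rangle\quad\text{for all }X\in V.\tag{8}$$

Being central, $\Theta$ equals every cyclic rotation of its defining word. So each $\sigma_k^{-1}\Theta$ is positive, and $\beta\Theta^N$ is positive for large $N$. We can therefore write $\beta=uv^{-1}$ with $u$ and $v$ positive. Choose them of least total length. Taking $X=vX_{i,i+1}$ in (8) gives $f_i(u)=f_i(v)$ for all $i$.

If one of $u,v$ ends in $\sigma_i$, then by (5) and Lemma 3 the other can also be written to end in $\sigma_i$. Cancelling this letter in $uv^{-1}$ contradicts minimality. So $u=v=1$, and $\beta=1$. ∎

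## 5. By-products: linearity and Krammer's matrices

Let $K=\mathbb Q(q,t)$, and let $W$ be the $K$-span of the $X_{ij}$ in $H_2(\tilde C,\partial\tilde C)\otimes_\Lambda K$. By Lemma 1, each $\sigma_k$ maps the finite-dimensional space $W$ into itself, and hence onto itself. The pairing extends $K$-linearly in its first variable, so a braid that acts trivially on $W$ satisfies (8). We showed that (8) forces $\beta=1$. Thus $B_n$ embeds in $GL(W)$. Since $K$ embeds in $\mathbb R$, **braid groups are linear over $\mathbb R$.**

The $X_{ij}$ are in fact a basis of $W$. In any relation $\sum c_{ij}X_{ij}=0$, pairing with $z_k$ gives $c_{k,k+1}=0$. If there is a nontrivial relation, choose a relation and a nonzero coefficient $c_{ij}$ with $j-i$ as small as possible. Then $j-i\geq2$ and $c_{i+1,j}=0$. Applying $\sigma_i$ gives a relation in which $X_{i+1,j}$ has coefficient $c_{ij}\neq0$, which contradicts the choice.

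Finally, the loops in (4) are
$$x=g^{-1}x_kg\ \text{ with }\ g=x_{k-1}\cdots x_1,\qquad y=h^{-1}y_{k+1}h\ \text{ with }\ h=y_{k+2}\cdots y_n.$$
Put $e_0=1$, and $e_r=q^r-q^{r-1}$ for $r\ge1$. Expanding (4) by (1) gives
$$\sigma_kX_{k,k+1}=-q^2t\sum_{i\le k<j}e_{k-i}\,e_{j-k-1}\,X_{ij}.$$
Set $x^*_{ij}=q^jX_{ij}$ and replace $t$ by $-t$. This formula and Lemma 1(a) then become exactly Krammer's formulas for his dual basis [K2, §3]. So our matrices are the transposes of his. Reversing words is an anti-automorphism of $B_n$, so Krammer's matrices satisfy the braid relations and define a faithful representation.
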